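\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\M}[1]{\mathrm{M}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}

\begin{document}

\title[Canonical transformations and mixed modulation spaces]{Fourier integral operators and Schr\"odinger propagators on mixed modulation spaces}
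\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider operators that move wave packets along a bi-Lipschitz canonical transformation. For each such operator we determine all exponents for which it maps $\M{p_1,q_1}(\R^d)$ into $\M{p_2,q_2}(\R^d)$. Exactly three ranges occur. In particular, a space $\M{p,q}$ with $p\neq q$ is preserved if and only if the outgoing frequency is a linear function of the incoming frequency, up to a bounded error. It follows that the sufficient conditions of Cordero, Nicola and Rodino for Fourier integral operators with non-degenerate amplitude, and of Kato, Kobayashi and Ito for Schr\"odinger equations with time-independent potential, are also necessary. For polynomial potentials of any degree we find all spaces $\M{p,q}$ on which the Schr\"odinger group acts.
\end{abstract}

\maketitle

\section{Introduction}

Modulation spaces entered the theory of dispersive equations because the free Schr\"odinger group, which is unbounded on $L^p$ for $p\neq2$, is bounded on every $\M{p,q}(\R^d)$ \cite{BGOR}. The spaces with $p\neq q$ matter most for nonlinear problems, as they include the algebras $\M{p,1}$. Once a potential is present, the propagator transports wave packets along the classical flow, which is in general a nonlinear canonical transformation. Fourier integral operators behave in the same way. If the transformation is bi-Lipschitz, the spaces $\M{p}=\M{p,p}$ are preserved \cite{CNR,CGNR}, but the mixed spaces need not be.

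We ask which of these operators do preserve the mixed spaces. Two sufficient conditions are standard. Cordero, Nicola and Rodino \cite{CNR} proved that a Fourier integral operator with a tame phase $\Phi$ is bounded on all $\M{p,q}$ if
\begin{equation}\label{eq:CNR}
\sup_{x,x',\eta}\abs{\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)}<\infty ,
\end{equation}
and they showed by an example that the condition cannot simply be omitted. Kato, Kobayashi and Ito \cite{KKI} considered potentials $V$ whose derivatives of order at least two are bounded. They proved that the propagator is bounded on $\M{p}$, and on all $\M{p,q}$ if $\nabla V$ is bounded as well.

Later work treats losses of decay or regularity, estimates between different spaces, and rough amplitudes \cite{CN,CTW,GZ}; see also \cite{PHO} for perturbed harmonic oscillators. The estimates in \cite{CN,CTW,GZ} are sharp for classes of operators, which does not decide whether a given operator is bounded. For metaplectic operators, whose canonical transformation is linear, F\"uhr and Shafkulovska \cite{FS} proved that boundedness on $\M{p,q}$ with $p\neq q$ holds exactly for upper block triangular matrices. To our knowledge no such characterisation was available for nonlinear transformations. We give one here, for all pairs of spaces.

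\subsection{Contributions}
The notions used below are defined in Section~\ref{sec:notation}. We write a canonical transformation as $\chi(y,\eta)=(x(y,\eta),\xi(y,\eta))$. We call it \emph{triangular} if the oscillation of $\xi(\cdot,\eta)$ is bounded uniformly in $\eta$, \emph{transversal} if the preimages of unit balls under $\xi(\cdot,\eta)$ have uniformly bounded measure, and \emph{mixed} otherwise. Our main result is Theorem~\ref{thm:main} together with Proposition~\ref{prop:rigid}.

\begin{theorem*}
Let $T$ be concentrated and non-degenerate along $\chi$, and let $p_1,q_1,p_2,q_2\in[1,\infty]$. Then $T$ maps $\M{p_1,q_1}$ into $\M{p_2,q_2}$ if and only if $q_1\le q_2$ and one of the following holds:
\begin{enumerate}[(i)]
\item $\chi$ is triangular and $p_1\le p_2$;
\item $\chi$ is transversal, $p_1\le q_2$ and $q_1\le p_2$;
\item $\chi$ is mixed, $p_1\le p_2$, $p_1\le q_2$ and $q_1\le p_2$.
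\end{enumerate}
Moreover, $\chi$ is triangular if and only if $\xi(y,\eta)-D\eta$ is bounded for some $D\in\mathrm{GL}(d,\R)$.
\end{theorem*}

The theorem applies, at every time, to the propagator of any smooth real Hamiltonian whose derivatives of order at least two are bounded. For Fourier integral operators it shows that \eqref{eq:CNR} is necessary, also for amplitudes in the Sj\"ostrand class (Theorem~\ref{thm:fio}). For time-independent potentials it shows that boundedness on one mixed space, at one small time $t\neq0$, forces $\nabla V$ to be bounded (Theorem~\ref{thm:potential}). The method also covers potentials of faster growth (Theorem~\ref{thm:fast} and Corollary~\ref{cor:poly}).

\begin{theorem*}
Let $V$ be a real polynomial of degree $m$, or let $V(x)=\langle x\rangle^m$ with $m\ge0$. The Schr\"odinger propagator with potential $V$ is bounded on $\M{p,q}$ for a set of times of positive measure if and only if
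\[
m\le1,\qquad\text{or}\qquad m\le2\ \text{ and }\ p=q,\qquad\text{or}\qquad p=q=2 .
\]
In these cases it is bounded at all times.
\end{theorem*}

\subsection{Outline}
Section~\ref{sec:notation} introduces the spaces and the operators. Section~\ref{sec:main} proves the classification. Section~\ref{sec:appl} applies it to Fourier integral operators and Schr\"odinger equations, and ends with examples. Two calculations are deferred to the appendices.

\section{Basic definitions and notation}\label{sec:notation}

We put $\langle z\rangle=(1+\abs z^2)^{1/2}$, and $\fl z$ denotes the coordinatewise integer part. The Fourier transform is $\F f(\eta)=\widehat f(\eta)=(2\pi)^{-d/2}\int f(u)e^{-i\eta\cdot u}\,du$. For $z=(y,\eta)\in\R^{2d}$ let $\pi(z)f(u)=e^{i\eta\cdot u}f(u-y)$. With the Gaussian $g(u)=\pi^{-d/4}e^{-\abs u^2/2}$, the \emph{short-time Fourier transform} of $f\in\Sch'(\R^d)$ and its inversion formula are
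\[
\V f(z)=\langle f,\pi(z)g\rangle,\qquad f=(2\pi)^{-d}\int_{\R^{2d}}\V f(z)\,\pi(z)g\,dz .
\]
For $p,q\in[1,\infty]$, the \emph{modulation space} $\M{p,q}$ is defined by the norm
\[
\norm f_{\M{p,q}}=\big\lVert\,\eta\mapsto\norm{\V f(\cdot,\eta)}_{L^p}\big\rVert_{L^q}.
\]
It is a Banach space, continuously embedded in $\M\infty$. Complex conjugation and the operators $\pi(z)$ preserve its norm. We refer to \cite{G} for these facts.

We will work with a discrete form of the norm. The \emph{rows} of $\Z^{2d}$ are the sets $\Lambda_k=\Z^d\times\{k\}$, $k\in\Z^d$. For a sequence $c$ on $\Z^{2d}$, let $\norm c_{p,q}$ be the $\ell^q$-norm of $k\mapsto\norm c_{\ell^p(\Lambda_k)}$. This norm is translation invariant, so
\begin{equation}\label{eq:young}
\norm{h*c}_{p,q}\le\norm h_{\ell^1}\norm c_{p,q}.
\end{equation}
By \cite[Theorem 12.2.1]{G},
\begin{equation}\label{eq:discrete}
\norm f_{\M{p,q}}\asymp\lVert f^\sharp\rVert_{p,q},\qquad\text{where}\quad f^\sharp(\lambda)=\sup_{z\in\lambda+[0,1)^{2d}}\abs{\V f(z)} .
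\end{equation}
Let $\phi\in\Sch(\R^d)$ and let $E\subset\Z^{2d}$ be finite. Suppose that $\abs{z_\lambda-\lambda}\le r$ and $\abs{\epsilon_\lambda}\le1$ for $\lambda\in E$. Since $\abs{\V(\pi(z)\phi)}=\abs{\V\phi(\cdot-z)}$ and $\V\phi$ decays rapidly, \eqref{eq:young} and \eqref{eq:discrete} give
\begin{equation}\label{eq:synthesis}
\Big\lVert\sum_{\lambda\in E}\epsilon_\lambda\,\pi(z_\lambda)\phi\Big\rVert_{\M{p,q}}\le C_{\phi,r}\norm{\one_E}_{p,q}.
\end{equation}
We call $E$ \emph{flat} if it lies in one row, and \emph{steep} if it meets each row at most once. For a set with $n\ge1$ elements,
\begin{equation}\label{eq:flatsteep}
\norm{\one_E}_{p,q}=n^{1/p}\quad\text{if $E$ is flat},\qquad \norm{\one_E}_{p,q}=n^{1/q}\quad\text{if $E$ is steep}.
\end{equation}

\subsection{Canonical transformations and the associated operators}
In this paper a \emph{canonical transformation} is a $C^1$ diffeomorphism $\chi=(x,\xi)$ of $\R^{2d}$ whose Jacobian matrix is everywhere symplectic and satisfies $L=\sup_z\norm{\chi'(z)}<\infty$. A symplectic matrix and its inverse have the same norm. Hence $\chi^{-1}$ is a canonical transformation too, and both maps are $L$-Lipschitz.

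\begin{definition}
A canonical transformation is \emph{triangular} if
\[
\sup_{y,y',\eta\in\R^d}\abs{\xi(y,\eta)-\xi(y',\eta)}<\infty .
\]
It is \emph{transversal} if
\[
\sup_{\eta,\zeta\in\R^d}\operatorname{vol}\{y\in\R^d:\abs{\xi(y,\eta)-\zeta}\le1\}<\infty ,
\]
and it is \emph{mixed} if it has neither property.
\end{definition}

By a covering argument, the radius $1$ may be replaced by any other radius. In particular, a triangular transformation is not transversal.

The \emph{phase space kernel} of a continuous operator $T:\Sch(\R^d)\to\Sch'(\R^d)$ is
\[
K(w,z)=\langle T\pi(z)g,\pi(w)g\rangle,\qquad w,z\in\R^{2d}.
\]

\begin{definition}
The operator $T$ is \emph{concentrated along} $\chi$ if there are $s>2d$ and $C_T>0$ with
\begin{equation}\label{eq:conc}
\abs{K(w,z)}\le C_T\langle w-\chi(z)\rangle^{-s},\qquad w,z\in\R^{2d}.
\end{equation}
It is \emph{non-degenerate along} $\chi$ if there are $r,c>0$ such that for every $z\in\R^{2d}$ one can find $z',w'$ with
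\begin{equation}\label{eq:nondeg}
\abs{z'-z}\le r,\qquad\abs{w'-\chi(z)}\le r,\qquad\abs{K(w',z')}\ge c .
\end{equation}
\end{definition}

Condition \eqref{eq:conc} defines the operator classes of \cite{CGNR}. Some lower bound such as \eqref{eq:nondeg} is needed for any converse, since the zero operator is concentrated along every $\chi$. A concentrated operator extends to $\M\infty$ by the formula
\begin{equation}\label{eq:kernel}
\V(Tf)(w)=(2\pi)^{-d}\int_{\R^{2d}}K(w,z)\,\V f(z)\,dz ,
\end{equation}
and we always use this extension. As $\chi$ preserves volume, Schur's test shows that $T$ is bounded on $\M p$ for every $p\in[1,\infty]$.

\begin{lemma}\label{lem:unitary}
A unitary operator that is concentrated along $\chi$ is non-degenerate along $\chi$.
\end{lemma}
\begin{proof}
We have $\int\abs{K(w,z)}^2dw=(2\pi)^d\norm{T\pi(z)g}_2^2=(2\pi)^d$. By \eqref{eq:conc} there is an $r$, independent of $z$, such that the ball $\abs{w-\chi(z)}\le r$ carries at least half of this integral. This gives \eqref{eq:nondeg} with $z'=z$.
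\end{proof}

\section{The action on \texorpdfstring{$\M{p,q}(\R^d)$}{modulation spaces}}\label{sec:main}

Throughout this section $\chi$ is a canonical transformation. We begin with the main result.

\begin{theorem}\label{thm:main}
Let $T$ be concentrated and non-degenerate along $\chi$, and let $p_1,q_1,p_2,q_2\in[1,\infty]$. The following are equivalent.
\begin{enumerate}[(a)]
\item $T$ maps $\M{p_1,q_1}$ into $\M{p_2,q_2}$.
\item $T$ is bounded from $\M{p_1,q_1}$ to $\M{p_2,q_2}$.
\item We have $q_1\le q_2$, and one of the following holds:
\begin{enumerate}[(i)]
\item $\chi$ is triangular and $p_1\le p_2$;
\item $\chi$ is transversal, $p_1\le q_2$ and $q_1\le p_2$;
\item $\chi$ is mixed, $p_1\le p_2$, $p_1\le q_2$ and $q_1\le p_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) follows from the closed graph theorem, because $T$ is bounded on $\M\infty$. In the mixed case, (c) says that $\max(p_1,q_1)\le\min(p_2,q_2)$. Thus the only estimates in that case are those that factor through some $\M r$.

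For the remaining implications we replace $T$ by a map of $\Z^{2d}$ and study how it rearranges the rows. Such a map can break one row into many pieces, and it can merge pieces of many rows into one. These two effects lead to the conditions $p_1\le q_2$ and $q_1\le p_2$, respectively. The following rigidity property shows that they always occur together.

\begin{proposition}\label{prop:rigid}
The transformation $\chi$ is triangular if and only if there is a $D\in\mathrm{GL}(d,\R)$ with
\begin{equation}\label{eq:linear}
\sup_{y,\eta}\abs{\xi(y,\eta)-D\eta}<\infty .
\end{equation}
In particular, the triangular transformations form a group.
\end{proposition}
\begin{proof}
Condition \eqref{eq:linear} implies triangularity, and it is stable under composition and inversion. For the converse, suppose that $\abs{\xi(y,\eta)-\xi(y',\eta)}\le A_0$ for all $y,y',\eta$. After composing $\chi$ with a translation we may assume that $\chi(0)=0$. Put $\psi(\eta)=\xi(0,\eta)$.

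Fix $\eta\in\R^d$, $1\le j\le d$ and $R>0$, and consider the surface
\[
(\alpha,\beta)\mapsto\chi(\alpha e_j,\beta\eta),\qquad(\alpha,\beta)\in[0,R]\times[0,1].
\]
Since $\chi'$ is symplectic, $\partial_\beta\xi\cdot\partial_\alpha x-\partial_\alpha\xi\cdot\partial_\beta x=\eta_j$. Green's formula, which extends to $C^1$ maps by approximation, gives
\[
\oint\xi\cdot dx=-R\,\eta_j ,
\]
where the boundary of the rectangle is oriented counterclockwise.

We estimate the four sides. The images of the sides $\alpha=0$ and $\alpha=R$ have length at most $L\abs\eta$, and $\abs\xi\le A_0+L\abs\eta$ on them. Their contribution is $O_\eta(1)$, that is, bounded independently of $R$. The images of the other two sides have length at most $LR$. On $\beta=0$ we have $\abs\xi\le A_0$, and on $\beta=1$ we have $\abs{\xi-\psi(\eta)}\le A_0$. Therefore
\[
\abs{R\,\eta_j-\psi(\eta)\cdot\big(x(Re_j,\eta)-x(0,\eta)\big)}\le2A_0LR+O_\eta(1).
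\]
By the Lipschitz bound, $x(Re_j,\eta)-x(0,\eta)=x(Re_j,0)+O_\eta(1)$ and $\abs{x(Re_j,0)}\le LR$. Choose $R_n\to\infty$ such that the limits
\begin{equation}\label{eq:vj}
v_j=\lim_{n\to\infty}R_n^{-1}x(R_ne_j,0),\qquad1\le j\le d,
\end{equation}
exist. They do not depend on $\eta$. Dividing by $R_n$ and passing to the limit, we obtain
\[
\abs{\eta_j-v_j\cdot\psi(\eta)}\le2A_0L\qquad\text{for all }\eta\in\R^d .
\]
Let $B$ be the matrix with rows $v_1,\dots,v_d$. Then $\eta-B\psi(\eta)$ is bounded. Every point of $\R^d$ thus lies within a fixed distance of the range of $B$, so $B$ is invertible. Now \eqref{eq:linear} holds with $D=B^{-1}$.
\end{proof}

We pass to the lattice. Define
\[
\kappa:\Z^{2d}\to\Z^{2d},\quad\kappa(\lambda)=\fl{\chi(\lambda)},\qquad\text{and}\qquad\Lambda_{k,l}=\Lambda_k\cap\kappa^{-1}(\Lambda_l).
\]
If $\kappa(\lambda)=\kappa(\lambda')$, then $\abs{\lambda-\lambda'}\le L\sqrt{2d}$. Hence there is an $n_0$ such that each point has at most $n_0$ preimages under $\kappa$.

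\begin{lemma}\label{lem:transversal}
The transformation $\chi$ is transversal if and only if $\sup_{k,l}\#\Lambda_{k,l}<\infty$.
\end{lemma}
\begin{proof}
If $(m,k)\in\Lambda_{k,l}$, then $\abs{\xi(y,k)-l}\le(L+1)\sqrt d$ for all $y\in m+[0,1)^d$. So transversality bounds $\#\Lambda_{k,l}$.

Conversely, fix $\eta,\zeta$ and put $k=\fl\eta$. If $\abs{\xi(y,\eta)-\zeta}\le1$, then $(\fl y,k)\in\Lambda_{k,l}$ for some $l$ with $\abs{l-\zeta}\le1+(L+1)\sqrt{2d}$. The number of such $l$ is bounded, so the set of these $y$ has volume at most $C\sup_l\#\Lambda_{k,l}$.
\end{proof}

The next result is the implication (c) $\Rightarrow$ (b). It does not use non-degeneracy.

\begin{proposition}\label{prop:sufficient}
Suppose that $T$ satisfies \eqref{eq:conc} and that condition \textup{(c)} of Theorem~\ref{thm:main} holds. Then
\[
\norm{Tf}_{\M{p_2,q_2}}\le C\,C_T\norm f_{\M{p_1,q_1}},
\]
where $C$ depends only on $\chi$, $s$ and the exponents.
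\end{proposition}
\begin{proof}
We may assume that $C_T=1$. Let $c=f^\sharp$ and $\widetilde c(\mu)=\sum_{\kappa(\lambda)=\mu}c(\lambda)$. If $\fl w=\mu$ and $\fl z=\lambda$, then $\langle w-\chi(z)\rangle\asymp\langle\mu-\kappa(\lambda)\rangle$. Hence \eqref{eq:kernel} gives $(Tf)^\sharp\lesssim\langle\cdot\rangle^{-s}*\widetilde c$. Since $s>2d$, it follows from \eqref{eq:young} and \eqref{eq:discrete} that
\[
\norm{Tf}_{\M{p_2,q_2}}\lesssim\norm{\widetilde c\,}_{p_2,q_2}.
\]

Put $a_{k,l}=\norm c_{\ell^{p_1}(\Lambda_{k,l})}$. In all three cases
\[
\norm c_{\ell^{p_2}(\Lambda_{k,l})}\lesssim a_{k,l},
\]
by $p_1\le p_2$ in cases (i) and (iii), and by Lemma~\ref{lem:transversal} in case (ii). Moreover, $\norm{\widetilde c\,}_{\ell^{p_2}(\Lambda_l)}\le n_0\norm c_{\ell^{p_2}(\kappa^{-1}(\Lambda_l))}$. The sets $\Lambda_{k,l}$ partition $\kappa^{-1}(\Lambda_l)$ as $k$ varies, and they partition $\Lambda_k$ as $l$ varies. Writing the outer norm first, we obtain
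\[
\norm{Tf}_{\M{p_2,q_2}}\lesssim\norm a_{\ell^{q_2}_l\ell^{p_2}_k},\qquad\norm f_{\M{p_1,q_1}}\asymp\norm a_{\ell^{q_1}_k\ell^{p_1}_l}.
\]

In cases (ii) and (iii) we use, in this order, $q_1\le p_2$, Minkowski's inequality with $q_1\le q_2$, and $p_1\le q_2$:
\[
\norm a_{\ell^{q_2}_l\ell^{p_2}_k}\le\norm a_{\ell^{q_2}_l\ell^{q_1}_k}\le\norm a_{\ell^{q_1}_k\ell^{q_2}_l}\le\norm a_{\ell^{q_1}_k\ell^{p_1}_l}.
\]
In case (i), Proposition~\ref{prop:rigid} shows that $\Lambda_{k,l}$ is empty unless $\abs{l-Dk}\le C$. As $D$ is invertible, each row and each column of the matrix $a$ has a bounded number of non-zero entries. Consequently
\[
\norm a_{\ell^{q_2}_l\ell^{p_2}_k}\lesssim\norm a_{\ell^{q_2}}\le\norm a_{\ell^{q_1}}\lesssim\norm a_{\ell^{q_1}_k\ell^{p_1}_l}.\qedhere
\]
\end{proof}

For the converse we test $T$ on sums of Gaussians. The principle that such sums reproduce the underlying sequence space goes back to Feichtinger and Gr\"ochenig \cite{FG}. The standard device of random signs removes the interaction between different terms, so no decay of the kernel is needed.

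\begin{lemma}\label{lem:test}
Let $T$ be non-degenerate along $\chi$, and suppose that $\norm{Tf}_{\M{p_2,q_2}}\lesssim\norm f_{\M{p_1,q_1}}$ for $f\in\Sch(\R^d)$. Then
\[
\norm{\one_{\kappa(E)}}_{p_2,q_2}\lesssim\norm{\one_E}_{p_1,q_1}\qquad\text{for all finite }E\subset\Z^{2d}.
\]
\end{lemma}
\begin{proof}
For $\lambda\in E$ let $z_\lambda,w_\lambda$ be the points given by \eqref{eq:nondeg} for $z=\lambda$. Let $\epsilon_\lambda$ be independent uniform signs and $f_\epsilon=\sum_{\lambda\in E}\epsilon_\lambda\pi(z_\lambda)g$. Then
\[
\mathbb E\abs{\V(Tf_\epsilon)(w_\lambda)}\ge\abs{\mathbb E\big[\epsilon_\lambda\V(Tf_\epsilon)(w_\lambda)\big]}=\abs{K(w_\lambda,z_\lambda)}\ge c .
\]
Put $\rho=r+\sqrt{2d}$. Since $\abs{\fl{w_\lambda}-\kappa(\lambda)}\le\rho$, it follows that
\[
c\,\one_{\kappa(E)}\le\sum_{\nu\in\Z^{2d},\ \abs\nu\le\rho}\mathbb E\,(Tf_\epsilon)^\sharp(\cdot+\nu).
\]
The triangle inequality, \eqref{eq:discrete} and \eqref{eq:synthesis} now give
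\[
\norm{\one_{\kappa(E)}}_{p_2,q_2}\lesssim\mathbb E\norm{Tf_\epsilon}_{\M{p_2,q_2}}\lesssim\mathbb E\norm{f_\epsilon}_{\M{p_1,q_1}}\lesssim\norm{\one_E}_{p_1,q_1}.\qedhere
\]
\end{proof}

It remains to choose the sets $E$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the conclusion of Lemma~\ref{lem:test} implies (c). In each of four cases we construct arbitrarily large finite sets $E$ on which $\kappa$ is injective, and such that each of $E$ and $\kappa(E)$ is flat or steep. By \eqref{eq:flatsteep}, every case yields an inequality between two exponents. Note that any set with $n$ elements has a subset with at least $n/n_0$ elements on which $\kappa$ is injective.

\medskip\noindent
\textbf{Case 1:} \emph{$E$ and $\kappa(E)$ steep, for any $\chi$.}
A row contains $O(R^d)$ points of the ball $\abs\lambda\le R$. So does the preimage of a row, because $\kappa$ maps this ball into a ball of radius $O(R)$ and is at most $n_0$-to-one. Hence finitely many rows and preimages of rows do not cover $\Z^{2d}$. We can therefore add points to $E$ one at a time, each in a new row and with its image in a new row. This gives $q_1\le q_2$.

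\medskip\noindent
\textbf{Case 2:} \emph{$E$ and $\kappa(E)$ flat, if $\chi$ is not transversal.}
By Lemma~\ref{lem:transversal}, the sets $\Lambda_{k,l}$ have arbitrarily large finite subsets, on which we may take $\kappa$ to be injective. This gives $p_1\le p_2$.

\medskip\noindent
\textbf{Case 3:} \emph{$E$ flat and $\kappa(E)$ steep, if $\chi$ is not triangular.}
Write $l(m,k)=\fl{\xi(m,k)}$ and $C_0=L+\sqrt d$. Since $\chi$ is Lipschitz and not triangular, for every $n$ there are $m,m',k\in\Z^d$ with $\abs{l(m',k)-l(m,k)}\ge nC_0$. Join $m$ to $m'$ by a path of unit steps in $\Z^d$. At each step $l(\cdot,k)$ changes by at most $C_0$. Its distance from $l(m,k)$ thus takes at least $n$ different values along the path. So there are $n$ points of $\Lambda_k$ whose images lie in different rows. This gives $p_1\le q_2$.

\medskip\noindent
\textbf{Case 4:} \emph{$E$ steep and $\kappa(E)$ flat, if $\chi$ is not triangular.}
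By Proposition~\ref{prop:rigid}, $\chi^{-1}$ is not triangular either. The construction in Case~3 gives a flat set $E'$ with $n$ elements such that $E''=\{\fl{\chi^{-1}(\mu)}:\mu\in E'\}$ is steep and has $n$ elements. For $\lambda=\fl{\chi^{-1}(\mu)}$ we have $\abs{\kappa(\lambda)-\mu}\le(L+1)\sqrt{2d}$. Hence $\kappa(E'')$ meets a number of rows that is bounded independently of $n$. A fixed proportion of $E''$ is therefore mapped injectively into a single row. This gives $q_1\le p_2$.

\medskip
If $\chi$ is triangular, Cases 1 and 2 apply. If it is transversal, Cases 1, 3 and 4 apply. If it is mixed, all four apply. This proves (c).
\end{proof}

Let $\mathrm W^{p,q}$ be the Wiener amalgam space with norm $\norm{\F f}_{\M{p,q}}$, and let $\J(y,\eta)=(\eta,-y)$. Up to a unimodular factor, $\F\pi(z)g=\pi(\J z)g$. So for $i,j\in\{0,1\}$ the operator $\F^iT\F^{-j}$ is concentrated and non-degenerate along $\J^i\chi\J^{-j}$. Theorem~\ref{thm:main} therefore also decides boundedness when one or both spaces are amalgam spaces. We record the consequences for a single space.

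\begin{corollary}\label{cor:diagonal}
Let $T$ be concentrated and non-degenerate along $\chi$.
\begin{enumerate}[(a)]
\item $T$ is bounded on some $\M{p,q}$ with $p\neq q$ if and only if \eqref{eq:linear} holds for some $D\in\mathrm{GL}(d,\R)$. It is then bounded on all $\M{p,q}$.
\item $T$ is bounded both on some $\M{p,q}$ with $p\neq q$ and on some $\mathrm W^{\tilde p,\tilde q}$ with $\tilde p\neq\tilde q$ if and only if $\chi(y,\eta)-(Ay,A^{-T}\eta)$ is bounded for some $A\in\mathrm{GL}(d,\R)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(p_1,q_1)=(p_2,q_2)=(p,q)$, conditions (ii) and (iii) force $p=q$. So (a) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:rigid}.

Applying (a) to $\F T\F^{-1}$ shows that boundedness on $\mathrm W^{\tilde p,\tilde q}$ is equivalent to boundedness of $x(y,\eta)-Ay$ for some invertible $A$. In that case the limits in \eqref{eq:vj} are $v_j=Ae_j$. If $\chi$ is also triangular, the proof of Proposition~\ref{prop:rigid} gives $D=A^{-T}$.
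\end{proof}

\section{Fourier integral operators and Schr\"odinger equations}\label{sec:appl}

\subsection{Fourier integral operators}
A phase $\Phi\in C^\infty(\R^{2d})$ is \emph{tame} if it is real, its derivatives of order at least two are bounded, and $\inf\abs{\det\partial_x\partial_\eta\Phi}>0$. We consider
\[
T_\sigma f(x)=(2\pi)^{-d/2}\int_{\R^d}e^{i\Phi(x,\eta)}\sigma(x,\eta)\widehat f(\eta)\,d\eta .
\]
We use the following facts from \cite{CNR,CGNR}. For each $\eta$, the map $x\mapsto\nabla_\eta\Phi(x,\eta)$ is a diffeomorphism of $\R^d$, and
\[
\chi\big(\nabla_\eta\Phi(x,\eta),\eta\big)=\big(x,\nabla_x\Phi(x,\eta)\big)
\]
defines a canonical transformation. If $\sigma$ is smooth and bounded together with all its derivatives, then $T_\sigma$ satisfies \eqref{eq:conc} for every $s$. The constant is controlled by the sup norms of finitely many of the $\partial^\alpha\sigma$.

The Jacobian determinants of the above diffeomorphisms are bounded above and below in modulus. Hence $\chi$ is triangular exactly when \eqref{eq:CNR} holds, and transversal exactly when
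\[
\sup_{\eta,\zeta}\operatorname{vol}\{x:\abs{\nabla_x\Phi(x,\eta)-\zeta}\le1\}<\infty .
\]

\begin{theorem}\label{thm:fio}
Let $\Phi$ be tame and $\sigma\in\M{\infty,1}(\R^{2d})$. Suppose that, for some $r_0>0$,
\begin{equation}\label{eq:amplitude}
\inf_{z\in\R^{2d}}\ \sup_{\abs{z'-z}\le r_0}\abs{\sigma(z')}>0 .
\end{equation}
Then $\norm{T_\sigma f}_{\M{p_2,q_2}}\lesssim\norm f_{\M{p_1,q_1}}$ holds on $\Sch(\R^d)$ if and only if condition \textup{(c)} of Theorem~\ref{thm:main} holds. In particular, for $p\neq q$ the estimate on $\M{p,q}$ is equivalent to \eqref{eq:CNR}.
\end{theorem}
\begin{proof}
A uniform partition of unity on the Fourier side gives the usual decomposition of the Sj\"ostrand class:
\[
\sigma(x,\eta)=\sum_{m,n\in\Z^d}e^{i(m\cdot x+n\cdot\eta)}\sigma_{m,n}(x,\eta),\qquad\sum_{m,n}\norm{\sigma_{m,n}}_\infty<\infty ,
\]
where all $\sigma_{m,n}$ have their spectrum in one fixed ball. By Bernstein's inequality, $\norm{\partial^\alpha\sigma_{m,n}}_\infty\le C_\alpha\norm{\sigma_{m,n}}_\infty$. In particular $\sigma$ is bounded and uniformly continuous. We also have
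\[
T_\sigma=\sum_{m,n}\pi(0,m)\,T_{\sigma_{m,n}}\,\pi(-n,0).
\]
If (c) holds, Proposition~\ref{prop:sufficient} bounds the norm of each term by $C\norm{\sigma_{m,n}}_\infty$, and the estimate follows.

Conversely, $T_\sigma$ is non-degenerate along $\chi$ by Appendix~\ref{app:fio}. Lemma~\ref{lem:test} therefore applies, and we saw in the proof of Theorem~\ref{thm:main} that its conclusion implies (c).
\end{proof}

\subsection{Hamiltonians of quadratic growth}
Let $a(t,z)$ be smooth and real, with $\partial_z^\alpha a$ bounded for $\abs\alpha\ge2$, locally uniformly in $t$. Its Hamiltonian flow $\chi_t$ from time $0$ to time $t$ is a canonical transformation. Let $U(t)$ be the unitary propagator of $i\partial_tu=a^w(t)u$, where $a^w$ denotes the Weyl quantisation. Tataru \cite{T} proved that $U(t)$ satisfies \eqref{eq:conc} with $\chi=\chi_t$, for every $t$ and every $s$. By Lemma~\ref{lem:unitary} we obtain the following.

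\begin{corollary}\label{cor:hamiltonian}
For every $t\in\R$, Theorem~\ref{thm:main} and Corollary~\ref{cor:diagonal} hold for $T=U(t)$ and $\chi=\chi_t$.
\end{corollary}

For a time-independent potential, the criterion can be read off from the potential itself.

\begin{theorem}\label{thm:potential}
Let $V\in C^\infty(\R^d)$ be real, with bounded derivatives of order at least two, and put $M=\sup\norm{V''}$. Let $U(t)=e^{-itH}$ with $H=-\frac12\Delta+V$, and let $p\neq q$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\nabla V$ is bounded.
\item $U(t)$ is bounded on $\M{p,q}$ for every $t\in\R$.
\item $U(t)$ maps $\M{p,q}$ into itself for one $t\neq0$ with $Mt^2\le1$.
\end{enumerate}
If $\nabla V$ is unbounded, the times at which $U(t)$ maps $\M{p,q}$ into itself form a discrete subgroup of $\R$, which does not depend on $p$ and $q$.
\end{theorem}
\begin{proof}
The flow is given by $\dot x=\xi$, $\dot\xi=-\nabla V(x)$. Under (a) we have $\abs{\xi(t)-\eta}\le\abs t\norm{\nabla V}_\infty$. So every $\chi_t$ is triangular, and (b) holds. Clearly (b) implies (c).

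Assume (c), so that $\chi_t$ is triangular. Consider the trajectory starting at $(y,0)$. Put $F=\abs{\nabla V(y)}$ and $\rho(\tau)=\max_{\abs{\tau'}\le\tau}\abs{x(\tau')-y}$. For $0\le\tau\le\abs t$, Newton's equation gives
\[
\rho(\tau)\le\tfrac12\tau^2\big(F+M\rho(\tau)\big),\qquad\text{hence}\qquad\rho(\tau)\le\tau^2F .
\]
It follows that
\[
\abs{\xi(t)+t\nabla V(y)}\le\int_0^{\abs t}M\tau^2F\,d\tau\le\tfrac13\abs tF ,
\]
so $\abs{\xi(t)}\ge\frac23\abs t\abs{\nabla V(y)}$. By triangularity the left side is bounded in $y$. This proves (a).

Finally, the times in question are those for which $\chi_t$ is triangular. They form a group by Proposition~\ref{prop:rigid}. If $\nabla V$ is unbounded, we have just shown that $0$ is an isolated point of this group.
\end{proof}

\subsection{Potentials of faster growth}
If $V''$ is unbounded, the flow need not be Lipschitz and Theorem~\ref{thm:main} does not apply. We can still follow wave packets for very short times, and the group law makes this sufficient.

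Let $V\in C^2(\R^d)$ be real. Let $H$ be any self-adjoint extension of $-\frac12\Delta+V$ on $C_c^\infty(\R^d)$ that commutes with complex conjugation, and let $U(t)=e^{-itH}$. Denote by $N(t)\in(0,\infty]$ the best constant in
\[
\norm{U(t)f}_{\M{p,q}}\le N(t)\norm f_{\M{p,q}},\qquad f\in L^2\cap\M{p,q}.
\]
We need the following form of the standard coherent state approximation. Its proof is in Appendix~\ref{app:packet}.

\begin{lemma}\label{lem:packet}
Let $z(s)=(x(s),\xi(s))$, $0\le s\le t$, solve $\dot x=\xi$, $\dot\xi=-\nabla V(x)$, and let $\phi\in C_c^\infty(\R^d)$ be supported in the unit ball. Put
\begin{align*}
\Theta_t(u)&=\int_0^t\big[V(x(s)+u)-V(x(s))-\nabla V(x(s))\cdot u\big]\,ds,\\
G&=\sup\{\norm{V''(x(s)+u)}:0\le s\le t,\ \abs u\le1\}.
\end{align*}
Then there is a unimodular constant $\gamma$ with
\[
\big\lVert U(t)\pi(z(0))\phi-\gamma\,\pi(z(t))\big(e^{-i\Theta_t}\phi\big)\big\rVert_2\le C_\phi\,t\,(1+tG)^2 .
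\]
\end{lemma}

\begin{theorem}\label{thm:fast}
Let $m>1$ and let $\Omega\subset\R^d$ be open. Suppose that $R^{-m}V(R\,\cdot)\to P$ in $C^2_{\mathrm{loc}}(\Omega)$ as $R\to\infty$, where $P''$ does not vanish identically. Assume that
\begin{enumerate}[(i)]
\item $p\neq q$, or
\item $m>2$ and $p=q\neq2$.
\end{enumerate}
Then $N(t)=\infty$ for almost every $t\in\R$.
\end{theorem}
\begin{proof}
\textbf{Step 1: Reduction to short times.}
For $f\in L^2$, the function $\V(U(t)f)(z)$ is continuous in $t$. By Fatou's lemma, $N$ is lower semicontinuous. It is submultiplicative, and it is even because $U(-t)\overline f=\overline{U(t)f}$. Suppose that $N$ is finite on a set of positive measure. Then some sublevel set of $N$ has positive measure. By Steinhaus's theorem its difference set is a neighbourhood of $0$. So there are $C_1,t_1>0$ with
\begin{equation}\label{eq:uniform}
N(t)\le C_1\qquad\text{for }\abs t\le t_1 .
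\end{equation}
We derive a contradiction from \eqref{eq:uniform}.

For $y\in\Omega$ there is a $\delta>0$ such that, for large $R$,
\[
\abs{\nabla V}\le CR^{m-1}\quad\text{and}\quad\norm{V''}\le CR^{m-2}\qquad\text{on }B(Ry,2\delta R).
\]
As long as the trajectory starting at $(Ry,\eta)$ stays over $B(Ry,\delta R)$, it satisfies
\begin{equation}\label{eq:displacement}
\abs{x(s)-Ry}\le s\abs\eta+Cs^2R^{m-1}.
\end{equation}
For the times used below the right side is $o(R)$. Hence the trajectory exists and stays there when $R$ is large.

\medskip\noindent
\textbf{Step 2: The case $p\neq q$.}
Fix $n$. As $P''\not\equiv0$, there are $y_1,\dots,y_n\in\Omega$ at which $\nabla P$ takes different values. Choose $\tau>0$ so large that the vectors $\omega_j=\tau\nabla P(y_j)$ have mutual distances greater than $\sqrt d$. Put
\[
\eta_j=0\quad\text{if }q<p,\qquad\qquad\eta_j=\omega_j\quad\text{if }q>p .
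\]
Let $\phi\ge0$ be a fixed non-zero function as in Lemma~\ref{lem:packet}, and set
\[
z_j=(Ry_j,\eta_j),\qquad w_j=(Ry_j,\eta_j-\omega_j),\qquad f_R=\sum_{j=1}^n\pi(z_j)\phi,\qquad t=\tau R^{1-m}.
\]

Let $R\to\infty$. Then $t\to0$, and the right side of \eqref{eq:displacement} tends to $0$ for $s\le t$. The trajectory $z_j(s)$ starting at $z_j$ therefore satisfies $z_j(t)-w_j\to0$. Also $tG=O(1/R)$, so $\Theta_t\to0$ uniformly on the unit ball. The mutual distances of the points $Ry_j$ tend to infinity, and $\abs{\V h}\le\norm h_2$ for $h\in L^2$. Lemma~\ref{lem:packet} thus gives
\[
\abs{\V(U(t)f_R)(w_j)}\longrightarrow\langle\phi,g\rangle>0,\qquad1\le j\le n .
\]
Put $E=\{\fl{z_j}\}$ and $E'=\{\fl{w_j}\}$. For large $R$ both sets have $n$ elements, and \eqref{eq:discrete}, \eqref{eq:uniform} and \eqref{eq:synthesis} give
\[
\norm{\one_{E'}}_{p,q}\lesssim\norm{U(t)f_R}_{\M{p,q}}\lesssim\norm{f_R}_{\M{p,q}}\lesssim\norm{\one_E}_{p,q},
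\]
with constants independent of $n$. If $q<p$, then $E$ is flat and $E'$ is steep. If $q>p$, then $E$ is steep and $E'$ is flat. In both cases $n^{\abs{1/p-1/q}}\lesssim1$, which fails for large $n$.

\medskip\noindent
\textbf{Step 3: The case $m>2$, $p=q\neq2$.}
Choose $y\in\Omega$ with $Q=P''(y)\neq0$. For $\phi$ as in Lemma~\ref{lem:packet} and $\tau\in\R$, put $\phi_\tau(u)=e^{-i\tau u\cdot Qu/2}\phi(u)$. Fix $\tau>0$, start the trajectory at $(Ry,0)$, and let $t=\tau R^{2-m}$.

As $R\to\infty$ we have $t\to0$ and $tG=O(1)$. The right side of \eqref{eq:displacement} is $O(R^{3-m})=o(R)$. Hence $R^{2-m}V''(x(s)+u)\to Q$ uniformly for $0\le s\le t$ and $\abs u\le1$. By Taylor's formula, $\Theta_t(u)\to\tau u\cdot Qu/2$ uniformly on the unit ball. Lemma~\ref{lem:packet} gives
\[
\gamma^{-1}\pi(z(t))^{-1}U(t)\pi(z(0))\phi\longrightarrow\phi_\tau\qquad\text{in }L^2 .
\]
By \eqref{eq:uniform} and Fatou's lemma, $\norm{\phi_\tau}_{\M p}\le C_1\norm\phi_{\M p}$. We apply this also to $\overline{\phi_\tau}$ in place of $\phi$ and obtain
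\begin{equation}\label{eq:twosided}
C_1^{-1}\norm\phi_{\M p}\le\norm{\phi_\tau}_{\M p}\le C_1\norm\phi_{\M p},\qquad\tau>0 .
\end{equation}

Fix $\phi\neq0$. The norm $\norm{\V\phi_\tau}_2$ is a positive constant. Van der Corput's lemma for the second derivative \cite[Chapter VIII]{S}, applied along an eigenvector of $Q$ with non-zero eigenvalue, gives $\norm{\V\phi_\tau}_\infty=O(\tau^{-1/2})$. By H\"older's inequality, $\norm{\V\phi_\tau}_p$ tends to $0$ if $p>2$ and to $\infty$ if $p<2$. This contradicts \eqref{eq:twosided}.
\end{proof}

\begin{corollary}\label{cor:poly}
Let $V$ be a real polynomial of degree $m$, or let $V(x)=\langle x\rangle^m$ with $m\ge0$. If $m\le1$, or $m\le2$ and $p=q$, or $p=q=2$, then $N(t)<\infty$ for all $t$. In all other cases $N(t)=\infty$ for almost every $t$.
\end{corollary}
\begin{proof}
The case $p=q=2$ is unitarity. For $m\le2$ the operator is essentially self-adjoint, and the positive statements follow from Corollary~\ref{cor:hamiltonian} and Theorem~\ref{thm:potential}; they are due to \cite{KKI}. For the negative statement we apply Theorem~\ref{thm:fast} on $\Omega=\R^d\setminus\{0\}$. Here $P$ is the top homogeneous part of the polynomial, or $P(x)=\abs x^m$, and $P''\not\equiv0$ because $m>1$.
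\end{proof}

\subsection{Examples}
All three types occur, both for linear transformations and for Schr\"odinger flows.

\begin{example}
Let $\chi=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be a symplectic matrix and $T$ an associated metaplectic operator. By symplectic covariance, $\abs{K(w,z)}=\abs{\V(Tg)(w-\chi z)}$, and $Tg$ is a Schwartz function. So $T$ is concentrated and non-degenerate along $\chi$. The matrix is triangular if $C=0$, transversal if $C$ is invertible, and mixed otherwise. Corollary~\ref{cor:diagonal}(a) reduces to the unweighted theorem of \cite{FS}.
\end{example}

\begin{example}
Let $V$ be as in Theorem~\ref{thm:potential}, with $V''\ge cI$ for some $c>0$, and let $0<M^2t^2\le c$. The matrix $X=\partial_yx$ solves $\ddot X=-V''(x)X$ with $X(0)=I$ and $\dot X(0)=0$. As in the proof of Theorem~\ref{thm:potential}, $\norm{X(s)-I}\le Ms^2$ for $\abs s\le\abs t$. Since $\partial_y\xi=-\int_0^tV''(x(s))X(s)\,ds$, we get
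\[
-t^{-1}\,v\cdot(\partial_y\xi)v\ge\big(c-\tfrac13M^2t^2\big)\abs v^2\ge\tfrac23c\abs v^2,\qquad v\in\R^d .
\]
Thus $\abs{\xi(y,\eta)-\xi(y',\eta)}\ge\frac23c\abs t\abs{y-y'}$, and $\chi_t$ is transversal. For instance, $U(t)$ maps $\M{\infty,1}$ into $\M{1,\infty}$.
\end{example}

\begin{example}
Let $V(x)=\langle x\rangle^m$ with $1<m<2$, and let $t\neq0$ be arbitrary. Up to time $t$, the trajectory starting at $(y,0)$ moves by $O(\abs y^{m-1})=o(\abs y)$ as $\abs y\to\infty$. Hence
\[
\xi(y,0)=-t\nabla V(y)+o(\abs y^{m-1}),\qquad\partial_y\xi(y,0)=O(\abs y^{m-2}).
\]
By the first relation $\chi_t$ is not triangular. By the second, $\xi(\cdot,0)$ varies by less than $1$ on arbitrarily large balls, so $\chi_t$ is not transversal. Therefore $U(t)$ maps $\M{p_1,q_1}$ into $\M{p_2,q_2}$ exactly when $\max(p_1,q_1)\le\min(p_2,q_2)$. This range is strictly smaller than the ranges for $m=1$ and for $m=2$.
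\end{example}

\begin{example}
The discrete subgroup in Theorem~\ref{thm:potential} can be non-trivial even if $V$ is not a Lipschitz perturbation of a quadratic form. Let $d=1$ and $a,b>0$. Let $V$ be smooth and equal to $a^2x^2/2$ for $x\ge1$ and to $b^2x^2/2$ for $x\le-1$. An orbit of large energy $e$ spends time $O(e^{-1/2})$ per period over $[-1,1]$. Its period is therefore $t_0+O(e^{-1/2})$, where $t_0=\pi/a+\pi/b$. Its speed in phase space is $O(e^{1/2})$, so $\chi_{t_0}(z)-z$ is bounded. By Corollary~\ref{cor:diagonal}, $U(t_0)$ is bounded on all $\M{p,q}$, although $V'$ is unbounded.
\end{example}

\section*{Concluding remarks}

For non-degenerate operators along bi-Lipschitz canonical transformations, Theorem~\ref{thm:main} settles the unweighted problem, including all endpoints. It does not cover amplitudes that violate \eqref{eq:amplitude}. Decay of the amplitude can compensate for the spreading of frequencies, as the results of \cite{CN,GZ} show for classes of operators. A criterion for an individual operator would have to weigh these two effects against each other.

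Theorem~\ref{thm:fast} allows an exceptional null set of times. The harmonic oscillator shows that this set can contain non-zero times when $m=2$. We do not know whether this can happen when $m>2$.

\appendix

\section{Non-degeneracy of Fourier integral operators}\label{app:fio}

Let $\Phi$ be tame, and let $\sigma$ be bounded, uniformly continuous and subject to \eqref{eq:amplitude}. We show that $T_\sigma$ is non-degenerate along $\chi$. If it is not, there are points $z_n=(y_n,\eta_n)$, with images $w_n=\chi(z_n)=(x_n,\xi_n)$, such that
\begin{equation}\label{eq:vanish}
\abs{K(w_n+w,z_n+z)}<1/n\qquad\text{for }\abs z\le n,\ \abs w\le n .
\end{equation}
The Fourier transform of $\pi(z_n)f$ is $e^{-iy_n\cdot(\eta-\eta_n)}\widehat f(\eta-\eta_n)$. A change of variables shows that, up to a unimodular constant,
\[
\pi(w_n)^{-1}T_\sigma\pi(z_n)f(x)=(2\pi)^{-d/2}\int_{\R^d}b_n(x,\eta)\widehat f(\eta)\,d\eta ,
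\]
where
\begin{align*}
b_n(x,\eta)&=e^{i\Phi_n(x,\eta)}\,\sigma(x_n+x,\eta_n+\eta),\\
\Phi_n(x,\eta)&=\Phi(x_n+x,\eta_n+\eta)-\Phi(x_n,\eta_n)-\xi_n\cdot x-y_n\cdot\eta .
\end{align*}
By the definition of $\chi$, the function $\Phi_n$ and its gradient vanish at the origin. Its Hessian is bounded uniformly in $n$. The functions $b_n$ are therefore uniformly bounded and locally equicontinuous. A subsequence converges locally uniformly to a bounded function $b$, and $b\neq0$ by \eqref{eq:amplitude}.

On the other hand, \eqref{eq:vanish} and dominated convergence give
\[
\iint b(x,\eta)\,\widehat{\pi(z)g}(\eta)\,\overline{\pi(w)g(x)}\,d\eta\,dx=0\qquad\text{for all }z,w\in\R^{2d}.
\]
So the short-time Fourier transform of $b$ on $\R^{2d}$, with a Gaussian window, vanishes identically. Hence $b=0$, a contradiction.

\section{Calculation for Lemma \ref{lem:packet}}\label{app:packet}

Let $\psi(s,u)=e^{-i\Theta_s(u)}\phi(u)$ and $\theta(s)=\int_0^s\big(\frac12\abs{\xi(s')}^2-V(x(s'))\big)\,ds'$. Define $v$ by
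\[
v\big(s,x(s)+u\big)=e^{i\theta(s)+i\xi(s)\cdot u}\,\psi(s,u).
\]
Then $v(s)$ equals $\pi(z(s))\psi(s)$ up to a unimodular constant. It is a compactly supported $C^2$ function, so it lies in the domain of $H$, and $s\mapsto v(s)$ is continuously differentiable in $L^2$. After dividing by $e^{i\theta+i\xi\cdot u}$, the functions $i\partial_sv$ and $Hv$ become, respectively,
\begin{align*}
&\big(-\dot\theta+\nabla V(x)\cdot u+\abs\xi^2\big)\psi+i\partial_s\psi-i\xi\cdot\nabla\psi ,\\
&\big(\tfrac12\abs\xi^2+V(x+u)\big)\psi-\tfrac12\Delta\psi-i\xi\cdot\nabla\psi .
\end{align*}
Their difference is
\[
i\partial_s\psi-\big[V(x+u)-V(x)-\nabla V(x)\cdot u\big]\psi+\tfrac12\Delta\psi=\tfrac12\Delta\psi .
\]
On the unit ball, the gradient and the Hessian of $\Theta_s$ have norm at most $tG$. Hence $\norm{\Delta\psi(s)}_2\le C_\phi(1+tG)^2$. Duhamel's formula gives
\[
\norm{U(t)v(0)-v(t)}_2\le\tfrac12\int_0^t\norm{\Delta\psi(s)}_2\,ds\le C_\phi\,t\,(1+tG)^2 ,
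\]
which proves the lemma.

\end{document}
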